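\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Flatness and coherence characterize strongly Noetherian affinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
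We show that Huber's finiteness hypothesis is necessary for the usual theory
of coherent sheaves on adic spaces. A complete Tate ring $R$ is Noetherian as
soon as the single restriction map $R\la T\ra\to R\la T/\varpi\ra$ is flat,
or the ring $R\la S,T\ra$ is coherent. Hence flatness of open immersions in
the polydiscs over $R$, and coherence of the Tate algebras over $R$, are each
equivalent to $R$ being strongly Noetherian. We also show that the rational
localizations of the perfectoid polydisc of dimension $n$ are all flat if and
only if $n\leq1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete Tate ring and $\varpi\in R$ a topologically nilpotent
unit. One calls $R$ \emph{strongly Noetherian} if all the Tate algebras
$R\la T_1,\ldots,T_n\ra$ are Noetherian. Under this hypothesis, introduced by
Huber~\cite{huber}, the polydiscs over $R$ have the three properties on which
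the theory of coherent sheaves is built. The structure presheaf is a sheaf,
its restriction maps between rational subsets are flat, and its rings of
sections on these subsets are coherent.

The first property holds much more widely. Buzzard and Verberkmoes~\cite{bv},
and independently Mihara~\cite{mihara}, proved it for all stably uniform
rings, a class which includes the perfectoid ones. The introduction
to~\cite{bv} ends by doubting that a theory of coherent sheaves survives
without finiteness, and raises in particular the question of whether open
immersions of affinoids remain flat. Kedlaya and Liu leave the same question
open in Remark~2.2.8 of~\cite{kl}, and prove a weak substitute for flatness
which suffices for their pseudocoherent sheaves. Other ways around the
difficulty are to work in a derived category~\cite{andreychev}, or with
restricted classes of Banach modules~\cite{dine}. Individual pathologies are
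known. For instance the non-sheafy ring in \S4.1 of~\cite{bv} has a non-flat
localization, because a flat cover would be faithfully flat. There are
non-flat completions (\cite{stacks}, Tag 0AL8), uniform sheafy rings with
non-reduced localizations~\cite{bt}, and natural complete rings which are not
coherent~\cite{aw,kedlaya:ainf}. Such examples leave room for a good class of
Tate rings larger than Huber's, playing the role that valuation rings or
polynomial rings in infinitely many variables play for schemes.

In this paper we prove that there is no such class. Our main result
(Theorem~\ref{main}) is that \emph{if the map
$R\la T\ra\to R\la T/\varpi\ra$ is flat, or if the ring $R\la S,T\ra$ is
coherent, then $R$ is Noetherian}. Nothing else is assumed: $R$ need not be
sheafy, uniform or reduced, and there need be no ground field. It follows
(Theorem~\ref{equivalences}) that the second and third properties above are
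each \emph{equivalent} to $R$ being strongly Noetherian. In particular they
imply each other, and they imply the first. For perfectoid spaces we find
that the rational localizations of
$K\la T_1^{1/p^\infty},\ldots,T_n^{1/p^\infty}\ra$ are all flat when $n=1$ but
not when $n\geq2$, and that this ring is not coherent for any $n\geq1$
(Propositions~\ref{perfnonflat} and~\ref{disc}).

Classically, $R$ is Noetherian if and only if all its ideals are closed
(\cite{bgr}, \S3.7.2). Flatness and coherence are conditions on finitely
generated ideals, and in Section~\ref{sec:closed} we use gap series to show
that either hypothesis makes these ideals closed. This alone does not make $R$
Noetherian. In Section~\ref{sec:structure} we use Baire's theorem to show that
the only obstruction is a square-zero subquotient of infinite rank, and in
Section~\ref{sec:main} we rule that out.

We do not know whether coherence of $R\la T\ra$ already forces $R$ to be
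Noetherian; coherence of $R$ itself does not. Note also that coherence always
refers here to rings of sections. We do not study the purely local condition
that the structure sheaf be a coherent sheaf of rings.

\section{Definitions}

All rings are commutative, and complete means Hausdorff and complete.
Throughout, $R$ is a complete Tate ring, $\varpi$ is a topologically nilpotent
unit, and $R_0$ is a ring of definition containing $\varpi$. The topology of
$R$ is given by the submultiplicative norm
$\|a\|=\inf\{2^{-n}:n\in\Z,\ a\in\varpi^nR_0\}$. All norms and seminorms will
be ultrametric.

By a \emph{Banach module} we mean an $R$-module $M$ which is complete for a
norm with values in $2^{\Z}\cup\{0\}$ satisfying $\|am\|\leq\|a\|\|m\|$. Then
$\|\varpi^nm\|=2^{-n}\|m\|$ for $n\in\Z$, so any non-zero element can be
rescaled to have norm~$1$. Finite direct sums, closed submodules and quotients
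by closed submodules are again Banach modules, and the infimum defining a
quotient norm is attained. We write $M\la T\ra$ for the module of power series
whose coefficients form a null sequence in $M$.

The \emph{open mapping theorem}~\cite{henkel} says that for a continuous
linear surjection $M\to N$ of Banach modules there is a constant $C$ such that
each $n\in N$ has a preimage of norm at most $C\|n\|$. It has the following
standard consequences.

\begin{lemma}\label{basic}
Let $I$ be an ideal of $R$.
\begin{enumerate}[(i)]
\item If the closure of $I$ is finitely generated, then $I$ is closed.
\item If $I$ is closed and finitely generated, then $IR\la T\ra=I\la T\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f_1,\ldots,f_r$ generate the closure. By the open mapping theorem we
can write $f_i=g_i+\sum_ja_{ij}f_j$ with $g_i\in I$ and $\|a_{ij}\|<1$. The
matrix $1-(a_{ij})$ is invertible, so the $f_i$ lie in~$I$.

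(ii) By the open mapping theorem, null sequences lift along a surjection
$R^r\to I$.
\end{proof}

Let us say that $R$ is \emph{finitely closed} if all its finitely generated
ideals are closed.

For an ideal $I$ and an element $b$ of a ring $A$, put
$(I:b)=\{a\in A:ab\in I\}$. We call an ideal a \emph{conductor} if it has this
form with $I$ finitely generated. If $\ga=(I:b)$ is a conductor and $c\in A$,
then
$$(\ga:c)=(I:bc)\qquad\text{and}\qquad\ga+(c)=(I+(bc):b)$$
are conductors too. So if $R$ is finitely closed then every conductor $\ga$
of $R$ is closed, and $R/\ga$ is again a finitely closed complete Tate ring.

Conductors are the means by which we use our two hypotheses. If $A\to A'$ is
flat, then
\begin{equation}\label{flatcolon}
(IA':b)=(I:b)A'.
\end{equation}
If $A$ is \emph{coherent}, meaning that its finitely generated ideals are
finitely presented, then kernels of maps between finitely presented
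$A$-modules are finitely generated. In particular conductors are finitely
generated. The quotient of a coherent ring by a finitely generated ideal is
coherent. For these facts see Chapter~2 of~\cite{glaz}.

Finally, given a ring of integral elements $R^+$, we write
$$\B^n=\Spa(R\la T_1,\ldots,T_n\ra,R^+\la T_1,\ldots,T_n\ra)$$
and denote its structure presheaf by $\cO$. The rational subset
$\{|T|\leq|\varpi|\}$ of $\B^1$ is another copy of $\B^1$, with ring of
sections $R\la T/\varpi\ra$.

\section{A criterion for finitely generated ideals to be closed}
\label{sec:closed}

Suppose in this section that $I=(f_1,\ldots,f_r)$ is an ideal of $R$ which is
not closed. The kernel of $R^r\to I$ is closed, so $I$ is a Banach module for
the quotient norm, which we denote by $|\cdot|_I$. The inclusion
$(I,|\cdot|_I)\to R$ is continuous, but it is not bounded below, since its
image is not closed. We can therefore choose $c_1,c_2,\ldots\in I$ with
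$$|c_n|_I=1\qquad\text{and}\qquad\|c_n\|\to0.$$
Set
$$F=\sum_{n\geq1}c_nT^{n^2}\in R\la T\ra,\qquad
J=\{a\in R:|ac_n|_I\to0\}.$$
Then $J$ is a proper ideal, and it is closed because $|ac_n|_I\leq\|a\|$.

Let $\Lambda$ be $\Z$ or $\Z[1/p]$, and let $R\la T^\Lambda\ra$ be the ring of
series $\sum_{j\in\Lambda}a_jT^j$ whose coefficients tend to zero along the
cofinite filter on $\Lambda$. Such a series lies in $IR\la T^\Lambda\ra$
exactly when its coefficients lie in $I$ and tend to zero for $|\cdot|_I$. The
same description holds in the subring of series with exponents $j\geq0$, which
is $R\la T\ra$ or $R\la T^{1/p^\infty}\ra$.

\begin{lemma}\label{gap}
Let $P=\sum_ja_jT^j\in R\la T^\Lambda\ra$.
\begin{enumerate}[(i)]
\item $PF\in IR\la T^\Lambda\ra$ if and only if every $a_j$ lies in $J$.
\item If $\Lambda=\Z$, then $PF$ is congruent modulo $IR\la T^\Lambda\ra$ to
an element of $R\la T\ra$.
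\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $T^m$ in $PF$ is $g_m=\sum_na_{m-n^2}c_n$. This sum
converges in $(I,|\cdot|_I)$, and $|g_m|_I\leq\sup_{j<m}\|a_j\|$. If
$\Lambda=\Z$ it follows that $\sum_{m<0}g_mT^m\in IR\la T^\Lambda\ra$, which
proves (ii). For (i) it is enough to show that
$$\limsup_{m}|g_m|_I=\sup_j\,\limsup_{n\to\infty}|a_jc_n|_I,$$
where the left side is taken along the cofinite filter. Both sides are
seminorms in $P$ bounded by $\max_j\|a_j\|$, so we may assume that $P$ has
finitely many terms. The equality is then clear, because two distinct
translates of the set of squares have finite intersection.
\end{proof}

\begin{proposition}\label{nonflat}
Suppose that $R$ is not finitely closed. Let $A$ be $R\la T\ra$ or
$R\la T^{1/p^\infty}\ra$, and let $A'$ and $A''$ be its rational localizations
at $\{|T|\leq|\varpi|\}$ and $\{|T|\geq|\varpi|\}$. Then $A\to A'$ is not
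flat. Moreover there is a finitely generated ideal $\ga$ of $A$ for which
$A/\ga\to A'/\ga A'\oplus A''/\ga A''$ is not injective.
\end{proposition}

\begin{proof}
We have $F=\sum_n\varpi^{n^2}c_n(T/\varpi)^{n^2}\in IA'$, so $(IA':F)=A'$.
By Lemma~\ref{gap}(i), evaluation at $T=0$ sends $(IA:F)$ into $J$. This
evaluation map extends to $A'$, so $(IA:F)A'\neq A'$, and \eqref{flatcolon}
fails.

Now take $\ga=IA+TFA$. Then $F$ lies in $\ga A'$, and also in $\ga A''$ since
$T$ is a unit of $A''$. If $F$ lay in $\ga$ we would have $(1-qT)F\in IA$ for
some $q\in A$, and hence $1\in J$.
\end{proof}

Coherence takes more work.

\begin{proposition}\label{noncoherent}
If $R$ is not finitely closed, then $R\la S,T\ra$ is not coherent.
\end{proposition}

\begin{proof}
Suppose that $A=R\la S,T\ra$ is coherent. Then so is $R=A/(S,T)$. We apply
Lemma~\ref{gap} to the ring $R\la S\ra$, the ideal $IR\la S\ra$ and the same
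elements $c_n$. The quotient norm on $IR\la S\ra$ is the maximum of
$|\cdot|_I$ on the coefficients, so the role of $J$ is played by
$J\la S\ra$. In particular $(IA:F)=J\la S,T\ra$. This ideal is finitely
generated, and taking constant terms shows that $J$ is too. Put $B=R/J\neq0$.

We first claim that for every $P\in B\la S,T^{\pm1}\ra$ the closed ideal
$$\gd_P=\{q\in B\la S,T\ra:qP\in B\la S,T\ra\}$$
is finitely generated. Lift $P$ to $\widetilde P\in A^\pm:=R\la S,T^{\pm1}\ra$,
and use Lemma~\ref{gap}(ii) to find $G\in A$ congruent to $\widetilde PF$
modulo $IA^\pm$. Note that $A\cap IA^\pm=IA$. So for $q,q'\in A$ we have
$qG-q'F\in IA$ if and only if $(q\widetilde P-q')F\in IA^\pm$, that is, if and
only if $q\widetilde P-q'$ has coefficients in $J$. Thus $\gd_P$ is the image
of the conductor $(IA+FA:G)$, and the claim follows.

Next we show that there is no infinite chain
$\Ann(b_1)\subsetneq\Ann(b_2)\subsetneq\cdots$ with $b_l\in B$. Given one,
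rescale so that $b_l\to0$, and take
$$P=\sum_{l\geq1}b_l(S/T)^{l^2}.$$
As $P$ is homogeneous of degree zero, $\gd_P$ contains the homogeneous
components of its elements. So its homogeneous elements generate a dense
subideal. By Lemma~\ref{basic}(i) they generate $\gd_P$, and finitely many of
them suffice. Let $q=\sum_{i=0}^dq_iS^iT^{d-i}$ be one of these generators.
For $l>d$ the coefficient of $S^{i+l^2}T^{d-i-l^2}$ in $qP$ is $q_ib_l$, and
the exponent of $T$ is negative, so $b_lq=0$. Hence $b_l\gd_P=0$ for large
$l$. But if $a\in\Ann(b_{l+1})\setminus\Ann(b_l)$, then $aT^{l^2}$ lies in
$\gd_P$ and is not killed by $b_l$. So there is no such chain.

Consequently there is an ideal which is maximal among the annihilators of
non-zero elements of $B$, and it is prime. In other words there is $b\in R$
such that $\gq=(J:b)$ is prime. The ideal $\gq$ is closed and finitely
generated.

Let $\mathbf c$ and $\mathbf b$ be the modules of null sequences and of
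bounded sequences in $R$. Both are flat, by a variant of Chase's argument for
products~\cite{chase}. Indeed a relation $\sum_{i=1}^sa_ix_i=0$ in $\mathbf c$
(or $\mathbf b$) is a null (or bounded) sequence in the kernel of
$(a_i):R^s\to R$. This kernel is closed and finitely generated. By the open
mapping theorem the sequence is a combination of its generators with null (or
bounded) coefficients, which is the equational criterion for flatness. Hence
$$\Phi(M)=\ker(M\otimes_R\mathbf c\to M\otimes_R\mathbf b)$$
is a left exact $R$-linear functor. For an ideal $\ga$ we have
$\Phi(R/\ga)=(\mathbf c\cap\ga\mathbf b)/\ga\mathbf c$. So $\Phi(R/\gq)=0$ by
the open mapping theorem, whereas the sequence $(bc_n)$ defines an element
$w\in\Phi(R/I)$ whose annihilator is exactly~$\gq$.

Let $N$ be the kernel of the map $R/I\to(R/I)^e$ given by a list of $e$
generators of $\gq$. By left exactness $w\in\Phi(N)$. Now $N$ is a finitely
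generated module over the domain $R/\gq$, so it has a finite free submodule
containing $sN$ for some $s\in R\setminus\gq$. Multiplication by $s$ on $N$
therefore factors through a module killed by $\Phi$. Thus $sw=0$, a
contradiction.
\end{proof}

\section{The structure of finitely closed rings}\label{sec:structure}

In this section $R$ is finitely closed. For $f\in R^r$ we write $(f)$ for the
ideal generated by the entries of $f$. We start with a semicontinuity property
of such ideals.

\begin{lemma}\label{baire}
Let $Z$ be a complete metric space and $f:Z\to R^r$ a continuous map. There is
a dense open subset $Z'\subseteq Z$ with the following property: if a sequence
$z_n\in Z$ converges to $z\in Z'$, and $b\in(f(z_n))$ for all $n$, then
$b\in(f(z))$.
\end{lemma}

\begin{proof}
For an integer $C\geq1$, let $Z_C$ be the set of $z$ such that every
$b\in(f(z))$ can be written as $\sum_ia_if_i(z)$ with $\|a_i\|\leq C\|b\|$.
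The ideals $(f(z))$ are closed, so the $Z_C$ cover $Z$ by the open mapping
theorem.

Each $Z_C$ is closed. To see this, let $z$ be in its closure and let
$b=\sum_ia_if_i(z)\neq0$. If $z'\in Z_C$ is close to $z$, then
$b'=\sum_ia_if_i(z')$ is close to $b$ and has the same norm. Write
$b'=\sum_ia_i'f_i(z')$ with $\|a_i'\|\leq C\|b\|$. For $z'$ close enough, the
element $b-\sum_ia_i'f_i(z)$ of $(f(z))$ has norm at most $\|b\|/2$. Repeating
the argument with this element and summing shows that $z\in Z_C$.

By Baire's theorem the union $Z'$ of the interiors of the $Z_C$ is dense. In
the situation of the lemma, for large $n$ the element $b$ is a combination of
the $f_i(z_n)$ with coefficients bounded independently of $n$. So $b$ lies in
the closure of $(f(z))$, which is $(f(z))$.
\end{proof}

We use this lemma twice. The first use rests on packing many generators into
one as the coefficients of a polynomial. This device is familiar from the
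construction of ideals with few generators and large projective dimension
(see~\cite{mccullough}); here we iterate it without bound.

\begin{lemma}\label{monomial}
For any sequence $t_1,t_2,\ldots$ in $R$ there is an $m\geq1$ with
$t_1t_2\cdots t_m\in(t_1^2,\ldots,t_m^2)$.
\end{lemma}

\begin{proof}
Cut the sequence into blocks of five. Write the $l$th block as
$u_l,s_{l1},s_{l2},s_{l3},s_{l4}$ and put
$\sigma_l=s_{l1}s_{l2}s_{l3}s_{l4}$. Label the entries of $g\in R^6$ by the
six pairs $i<j$ in $\{1,2,3,4\}$, and define $\Psi_l:R^6\to R^6$ by
$$\Psi_l(g)=\Bigl(u_l,\ s_{l1}^2,\ s_{l2}^2,\ s_{l3}^2,\ s_{l4}^2,\
\sum_{i<j}g_{ij}s_{li}s_{lj}\Bigr).$$
If $\{i',j'\}$ is the complement of $\{i,j\}$, then $s_{li'}s_{lj'}$ times the
last entry is congruent to $\sigma_lg_{ij}$ modulo the four squares. Therefore
\begin{equation}\label{sandwich}
\sigma_l\cdot(g)\subseteq(\Psi_l(g))\subseteq
(u_l,s_{l1}^2,\ldots,s_{l4}^2)+(g).
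\end{equation}
Consider all the maps
$$\Theta(g)=\Psi_1\bigl(\varpi^{n_1}\Psi_2(\cdots
\varpi^{n_{l-1}}\Psi_l(g)\cdots)\bigr)
\qquad(l\geq1,\ n_1,\ldots,n_{l-1}\geq0).$$
Let $Z\subseteq R^6$ be the closure of the set of all the points $\Theta(0)$,
and apply Lemma~\ref{baire} to the inclusion of $Z$ in $R^6$. The open set
$Z'$ contains some $z=\Theta(0)$, built from $l$ blocks say. The points
$z_n=\Theta(\varpi^n\Psi_{l+1}(0))$ lie in $Z$ and converge to $z$. By the
first inclusion of~\eqref{sandwich}, every $(z_n)$ contains
$b=\sigma_1\cdots\sigma_lu_{l+1}$. Hence $b\in(z)$. By the second inclusion,
$b$ then lies in the ideal generated by the $u_h$ and the $s_{hi}^2$ with
$h\leq l$. Multiplying by $u_1\cdots u_l$ gives the result with $m=5l+1$.
\end{proof}

\begin{lemma}\label{generic}
Let $J$ be a closed ideal of $R$. There is a sequence $t_1,t_2,\ldots$ in $J$
such that for all $1\leq j\leq m$ the ideal
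$\ga_{jm}=(t_1,\ldots,t_{j-1},t_{j+1}^2,\ldots,t_m^2)$ satisfies
$$J\cdot(\ga_{jm}:t_j)\subseteq\ga_{jm}+(t_j).$$
In particular $J\cdot\Ann(t_1)\subseteq(t_1)$.
\end{lemma}

\begin{proof}
The product $Z=J^{\N}$ is completely metrizable. Apply Lemma~\ref{baire} to
each of the maps $t\mapsto(t_1,\ldots,t_j,t_{j+1}^2,\ldots,t_m^2)$, and choose
$t$ in the intersection of the resulting countably many dense open sets. Let
$v\in J$ and $ct_j\in\ga_{jm}$. For every $n$ we have
$$cv=\varpi^{-n}\bigl(c(t_j+\varpi^nv)-ct_j\bigr)\in\ga_{jm}+(t_j+\varpi^nv).$$
Replacing $t_j$ by $t_j+\varpi^nv$ gives points of $Z$ converging to $t$, so
$cv\in\ga_{jm}+(t_j)$.
\end{proof}

Together the last two lemmas show that closed ideals are finitely generated up
to nilpotents. The conclusion is a form of Arnold's ``strong finite type''
condition~\cite{arnold}.

\begin{theorem}\label{sft}
Let $J$ be a closed ideal of a finitely closed complete Tate ring. Then there
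are $m\geq1$ and $t_1,\ldots,t_m\in J$ with $J^m\subseteq(t_1,\ldots,t_m)$.
\end{theorem}

\begin{proof}
Choose the $t_i$ by Lemma~\ref{generic}, and then $m$ by
Lemma~\ref{monomial}. We show by induction on $j$ that
$$J^j\,t_{j+1}\cdots t_m\subseteq(t_1,\ldots,t_j,t_{j+1}^2,\ldots,t_m^2)
\qquad(0\leq j\leq m).$$
The case $j=0$ is the choice of $m$, and the case $j=m$ is the theorem. Let
$j\geq1$ and $e\in J^{j-1}$. By induction
$et_j\cdots t_m-at_j^2\in\ga_{jm}$ for some $a\in R$. So
$et_{j+1}\cdots t_m-at_j$ lies in $(\ga_{jm}:t_j)$, and Lemma~\ref{generic}
gives $Je\,t_{j+1}\cdots t_m\subseteq\ga_{jm}+(t_j)$, as required.
\end{proof}

\begin{proposition}\label{structure}
Suppose that $R$ is finitely closed but not Noetherian. Then there are
conductors $\ga$ and $\gp$, with $\gp$ prime and
$\gp^2\subseteq\ga\subseteq\gp$, such that $\gp/\ga$ contains an infinite
sequence which is linearly independent over $R/\gp$.
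\end{proposition}

\begin{proof}
By Zorn's lemma there is an ideal $\gp$ which is maximal among those that are
not finitely generated, and by a theorem of Cohen~\cite{cohen} such an ideal
is prime. It is closed, by maximality and Lemma~\ref{basic}(i). For
$s\notin\gp$ the module $\gp/s\gp\cong(\gp+(s))/(s)$ is finitely generated.

Call a conductor $\ga\subseteq\gp$ \emph{small} if $\gp/\ga$ is not finitely
generated. The zero ideal is small, and a small conductor stays small when
finitely many elements of $\gp$ are added to it. We claim that for every small
$\ga$ there is $t\in\gp$ with
\begin{equation}\label{step}
\gp\cdot(\ga:t)\subseteq\ga+(t)\qquad\text{and}\qquad(\ga:t)\subseteq\gp.
\end{equation}
The last assertion of Lemma~\ref{generic}, for the ideal $\gp/\ga$ of $R/\ga$,
provides $t$ satisfying the first inclusion. If $(\ga:t)$ contained some
$s\notin\gp$, then $s\gp\subseteq\ga+(t)$, and $\gp/\ga$ would be finitely
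generated. This proves the claim.

By Theorem~\ref{sft} some small $\ga$ contains a power $\gp^m$. Choose $\ga$
with $m$ as small as possible, so that $m\geq2$, and take $t$ as
in~\eqref{step}. The conductor $(\ga:t)\subseteq\gp$ contains $\gp^{m-1}$, so
it is not small. Thus $\gp=(\ga:t)+I$ with $I$ finitely generated. Then
$\gp^2\subseteq\ga+(t)+I$, which is small. Hence $m=2$.

Now choose $t_1,t_2,\ldots\in\gp$ recursively, applying~\eqref{step} to
$\ga+(t_1,\ldots,t_{n-1})$ to obtain $t_n$. Since $\gp^2\subseteq\ga$ we get
$$\bigl(\ga+(t_1,\ldots,t_{n-1}):t_n\bigr)=\gp.$$
So $\gp$ is a conductor, and the $t_n$ are linearly independent in $\gp/\ga$.
\end{proof}

\begin{corollary}\label{coherentclosed}
A complete Tate ring which is coherent and finitely closed is Noetherian.
\end{corollary}

\begin{proof}
Otherwise the ideal $\gp$ of Proposition~\ref{structure} would be a conductor
which is not finitely generated.
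\end{proof}

\section{A criterion for a Tate ring to be Noetherian}\label{sec:main}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $R$ be a complete Tate ring and $\varpi\in R$ a topologically nilpotent
unit. If $R\la T\ra\to R\la T/\varpi\ra$ is flat, or if $R\la S,T\ra$ is
coherent, then $R$ is Noetherian.
\end{theorem}

What remains is to show that the module $\gp/\ga$ of
Proposition~\ref{structure} obstructs flatness. We will do this by counting
dimensions, so we need to pass from $R/\gp$ to a valued field without losing
linear independence. The next lemma does so by following Berkovich's proof
that spectra are non-empty (\cite{berkovich}, Theorem~1.2.1), with an extra
condition on the seminorms.

\begin{lemma}\label{point}
Let $D$ be a non-zero complete Tate ring and $V$ a Banach $D$-module. Suppose
that $t_1,t_2,\ldots\in V$ are linearly independent and that each
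$Dt_1+\cdots+Dt_n$ is closed. Then there are a complete non-archimedean field
$L$, a homomorphism $D\to L$, an $L$-Banach space $V_L$ and a $D$-linear map
$V\to V_L$, neither map increasing norms, and elements $v_1,v_2,\ldots\in V$
of norm at most $1$, such that in $V_L$
\begin{equation}\label{orthogonal}
\Bigl\|\sum_{n=1}^N\lambda_nv_n\Bigr\|\geq\tfrac12\max_n|\lambda_n|
\qquad\text{for all $N$ and all }\lambda_1,\ldots,\lambda_N\in L.
\end{equation}
\end{lemma}

The norms on $L$ and $V_L$ are allowed to take any non-negative real values.

\begin{proof}
By the open mapping theorem there are $\delta_n>0$ such that
$\|\sum_{j\leq n}e_jt_j\|\geq\delta_n\max_j\|e_j\|$ for all $e_j\in D$. Call a
seminorm $\phi$ on the additive group of $D$ \emph{good} if
$$\delta_n\max_j\phi(e_j)\leq\max_i\phi(d_i)\|x_i\|
\qquad\text{whenever}\qquad\sum_{j\leq n}e_jt_j=\sum_id_ix_i,$$
where the last sum is finite, $e_j,d_i\in D$ and $x_i\in V$. The norm of $D$
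is good. If $\phi$ is good, then so are its positive multiples and the
seminorms $d\mapsto\phi(cd)$ for $c\in D$. Pointwise limits and finite-valued
suprema of good seminorms are good. Let $\Sigma$ be the set of good
submultiplicative seminorms $\phi\leq\|\cdot\|$ with $\phi(1)=1$. By Zorn's
lemma it has a minimal element $\phi$. We claim that $\phi$ is multiplicative.

Let $s\in D$ and $\rho>\lim_l\phi(s^l)^{1/l}$. Put
$$\psi(d)=\sup_{l\geq0}\rho^{-l}\phi(s^ld),\qquad
\phi'(d)=\sup_{\psi(c)\neq0}\psi(cd)/\psi(c).$$
Then $\psi$ is finite and good, $\psi(1)\geq1$, and
$\psi(cd)\leq\psi(c)\phi(d)$. So the operator seminorm $\phi'$ lies in
$\Sigma$ and $\phi'\leq\phi$. Also $\phi'(s)\leq\rho$. By minimality
$\phi(s)\leq\rho$, and it follows that $\phi(s^l)=\phi(s)^l$ for all $l$. If
now $\phi(s)\neq0$, the decreasing limit
$\phi''(d)=\lim_l\phi(s^ld)/\phi(s)^l$ lies in $\Sigma$ and is at most $\phi$,
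so it equals $\phi$. As $\phi''(sd)=\phi(s)\phi''(d)$, the claim follows.

Let $\gn=\ker\phi$, let $L_0$ be the fraction field of $D/\gn$, and let $L$ be
its completion for the absolute value induced by $\phi$. Give $V\otimes_DL_0$
the seminorm $\|y\|=\inf\max_i|\lambda_i|\|x_i\|$, the infimum being over all
expressions $y=\sum_ix_i\otimes\lambda_i$, and let $V_L$ be the Hausdorff
completion. Suppose that
$\sum_{j\leq n}t_j\otimes\mu_j=\sum_ix_i\otimes\lambda_i$ in
$V\otimes_DL_0$. Clearing denominators, we find $s\in D\setminus\gn$ and lifts
$e_j,d_i\in D$ of $s\mu_j,s\lambda_i$ with
$\sum_je_jt_j-\sum_id_ix_i\in\gn V$. Since $\phi$ is good and vanishes on
$\gn$, this gives
$\delta_n\max_j|\mu_j|\leq\max_i|\lambda_i|\|x_i\|$. Hence
$\|\sum_{j\leq n}\mu_jt_j\|\geq\delta_n\max_j|\mu_j|$ in $V_L$, first for
$\mu_j\in L_0$ and then by continuity for $\mu_j\in L$. In particular $V_L$
has infinite dimension.

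Let $E\subseteq V_L$ be a finite-dimensional subspace and $0<\theta<1$. Then
some $v\in V$ with $\|v\|\leq1$ has $\dist(v,E)\geq\theta$. For otherwise
rescaling would give $\dist(v,E)\leq\theta\|v\|$ for all $v\in V$, and hence
$\dist(y,E)\leq\theta\|y\|$ for all $y\in V_L$. Applying this to all elements
of $y+E$ would show that the proper closed subspace $E$ is dense.

Choose $\theta_n\in(0,1)$ with $\prod_n\theta_n\geq\frac12$, and then $v_n$ of
norm at most $1$ at distance at least $\theta_n$ from the span of
$v_1,\ldots,v_{n-1}$. For $y$ in this span we have
$\|y+\lambda v_n\|\geq\theta_n|\lambda|$, and so
$\|y+\lambda v_n\|\geq\theta_n\max\{\|y\|,|\lambda|\}$ by the ultrametric
inequality. Now \eqref{orthogonal} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under either hypothesis $R$ is finitely closed, by
Propositions~\ref{nonflat} and~\ref{noncoherent}. If $R\la S,T\ra$ is coherent
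then so is $R$, and Corollary~\ref{coherentclosed} applies.

Write $Y=T/\varpi$, and suppose that $R\la T\ra\to R\la Y\ra$ is flat but $R$
is not Noetherian. Take $\ga$ and $\gp$ from Proposition~\ref{structure}, and
write $\gp=(I:b)$ with $I$ finitely generated. By Lemma~\ref{basic}(ii) we
have $(IR\la T\ra:b)=\gp\la T\ra$, and likewise for $Y$. So \eqref{flatcolon}
says that
\begin{equation}\label{generated}
\gp\la Y\ra=\gp\la T\ra\cdot R\la Y\ra.
\end{equation}

Put $D=R/\gp$ and $V=\gp/\ga$. Since $R/\ga$ is finitely closed, the finitely
generated submodules of $V$ are closed, and Lemma~\ref{point} applies. Note
that $|\varpi|=\frac12$ in $L$. Lift the $v_n$ to elements of $\gp$ of norm at
most $1$, and set $g_n=\varpi^{\lfloor\sqrt n\rfloor}v_n$. This is a null
sequence, so by~\eqref{generated} we can write
$$\sum_{n\geq1}g_nY^n=\sum_{i=1}^r\Bigl(\sum_{j\geq0}x_{ij}\varpi^jY^j\Bigr)
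\Bigl(\sum_{j\geq0}a_{ij}Y^j\Bigr)$$
with bounded families $x_{ij}\in\gp$ and $a_{ij}\in R$. Comparing coefficients,
$$g_n=\sum_{i=1}^r\sum_{j=0}^n\varpi^ja_{i,n-j}x_{ij}.$$
For $l\geq1$, let $E_l\subseteq V_L$ be the span of the $x_{ij}$ with $j<l$.
It has dimension at most $rl$. Every $g_n$ differs from an element of $E_l$ by
an element of norm at most $C2^{-l}$, where $C$ is independent of $n$ and $l$.
Any $rl+1$ elements of $E_l$ are dependent, so there are
$\lambda_1,\ldots,\lambda_{rl+1}\in L$ with $\max_n|\lambda_n|=1$ and
$\|\sum_n\lambda_ng_n\|\leq C2^{-l}$. By~\eqref{orthogonal} this norm is at
least $2^{-1-\sqrt{rl+1}}$. For large $l$ we have a contradiction.
\end{proof}

\begin{theorem}\label{equivalences}
Let $(R,R^+)$ be a complete Tate affinoid ring. The following are equivalent:
\begin{enumerate}[(i)]
\item $R$ is strongly Noetherian,
\item for all $n$ and all rational subsets $U\subseteq V\subseteq\B^n$, the
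map $\cO(V)\to\cO(U)$ is flat,
\item for all $n$ and all $y\in\B^n$, the stalk $\cO_y$ is flat over
$R\la T_1,\ldots,T_n\ra$,
\item for all $n$, the ring $R\la T_1,\ldots,T_n\ra$ is coherent.
\end{enumerate}
\end{theorem}

Condition (iii) says that the functor sending a module to its associated sheaf
is exact.

\begin{proof}
That (i) implies (ii) is Huber's flatness theorem; see Proposition~8.30
of~\cite{wedhorn}. Passing to the limit shows that (ii) implies (iii). Clearly
(i) implies (iv), and the converse is Theorem~\ref{main} applied to each
$R\la T_1,\ldots,T_n\ra$.

Assume (iii). This condition is inherited by the Tate algebras over $R$, so by
Theorem~\ref{main} it suffices to show that $A=R\la T\ra\to A'=R\la T/\varpi\ra$
is flat. The subset $U=\{|T|\leq|\varpi|\}$ is a copy of $\B^1$, so for
$y\in U$ the stalk $\cO_y$ is flat over both $A$ and $A'$. Let $M_1\to M_2$ be
an injection of $A$-modules, and let $A'/\ga$ be a cyclic submodule of the
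kernel of $M_1\otimes_AA'\to M_2\otimes_AA'$. Then $\ga\cO_y=\cO_y$ for all
$y\in U$. But every maximal ideal of $A'$ is the support of a point of $U$
(\cite{huber}, Lemma~1.4). So $\ga=A'$, and the kernel is zero.
\end{proof}

In particular, by Theorem~2.2 of~\cite{huber}, each of (ii)--(iv) implies that
$\Spa(R,R^+)$ is an adic space. Moreover, take any class of analytic adic
spaces which is stable under passing to open subspaces and to relative unit
discs. If open immersions of affinoids are flat throughout the class, or if
its affinoids all have coherent rings of sections, then every space in the
class is locally Noetherian.

\section{Counterexamples}

In this section $K$ is a complete non-trivially valued non-archimedean field,
and $\varpi\in K$ satisfies $0<|\varpi|<1$. When $K$ is perfectoid we write
$P_n=K\la T_1^{1/p^\infty},\ldots,T_n^{1/p^\infty}\ra$, and we use freely that
tilting identifies adic spectra and their rational subsets (Theorem~6.3
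of~\cite{scholze}).

\subsection{Two non-Noetherian rings.}

Neither hypothesis of Corollary~\ref{coherentclosed} can be dropped. Let $V$
be an infinite-dimensional $K$-Banach space, and make $K\oplus V$ into a ring
with $V^2=0$. Its proper finitely generated ideals are finite-dimensional, so
it is finitely closed. On the other hand, in the ring of bounded sequences in
$K$ every finitely generated ideal is principal and every annihilator is
generated by an idempotent, so this ring is coherent. Neither ring is
Noetherian.

\subsection{Non-flat open immersions of perfectoid spaces.}

The ordinary disc over a perfectoid space is not perfectoid, so
Theorem~\ref{main} does not itself decide what happens within the perfectoid
category. The steps of its proof do.

\begin{proposition}\label{perfnonflat}
Let $K$ be perfectoid and let $R$ be a perfectoid $K$-algebra which is not a
finite product of fields. Then the rational localization of
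$A=R\la T^{1/p^\infty}\ra$ at $\{|T|\leq|\varpi|\}$ is not flat, and there is a
finitely presented $A$-module $M$ for which $U\mapsto M\otimes_A\cO(U)$ is not
a sheaf on rational subsets. In particular this holds for $A=P_n$ with
$n\geq2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{nonflat} it is enough to show that a finitely closed
perfectoid $K$-algebra $R$ is a finite product of fields. For $f\in R^\flat$,
let $I$ be the ideal of $R$ generated by all the $(f^{1/p^n})^\sharp$. Then
$I=I^2$, so Theorem~\ref{sft} shows that the closure of $I$ is finitely
generated. By Lemma~\ref{basic}(i) so is $I$, and hence $I$ is generated by an
idempotent. Thus the zero locus of $f^\sharp$, which is that of $f$, is open
and closed. Since $R^\flat$ is sheafy and uniform, $f$ is the product of a
unit and an idempotent.

The ring $R^\flat$ has no infinite sequence of non-zero orthogonal idempotents
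$e_n$. Otherwise $f=\sum_n\pi^ne_n$, for $\pi\in K^\flat$ with $0<|\pi|<1$,
would satisfy $f=f^2h$ for some $h$, and the bounded sequence $he_n$ would
equal $\pi^{-n}e_n$. It follows that $R^\flat$ is a finite product of fields.
A perfectoid ring which is a field is a perfectoid field, by a theorem of
Kedlaya~\cite{kedlaya:fields}. So $R$ is a finite product of fields as well.
\end{proof}

\subsection{A non-coherent perfectoid algebra whose localizations are all
flat.}

The condition $n\geq2$ above is sharp. The following result also shows that in
Theorem~\ref{equivalences}(ii) it is not enough to consider $n=0$.

\begin{proposition}\label{disc}
Let $K$ be perfectoid. Every rational localization of $P_1$ is flat. The ring
$P_n$ is not coherent for any $n\geq1$.
\end{proposition}

\begin{proof}
Let $U$ be a non-empty rational subset of $X=\Spa(P_1,P_1^\circ)$. The space
$X$, with its rational subsets, is identified with the ordinary closed unit
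disc over $K^\flat$, and $\cO(U)^\flat$ is the completed perfection of the
corresponding affinoid algebra (\cite{scholze}, Proposition~6.11). We use the
familiar description of affinoid subsets of the disc (see \S4.2
of~\cite{berkovich}): the Shilov boundary $\Gamma$ of $U$ is a finite set of
points of type~2, and every point of $\overline U\setminus U$ is a
specialization of a point of $\Gamma$. The spectral norm of $\cO(U)^\flat$ is
the maximum over $\Gamma$. The same is then true of $\cO(U)$, because for
$h\in\cO(U)$ and $m\geq0$ there is $h'\in\cO(U)^\flat$ with
$\max\{|h|,|\varpi|^m\}=\max\{|h'^\sharp|,|\varpi|^m\}$ on $U$
(\cite{scholze}, Corollary~6.7).

Let $0\neq g\in P_1$. We claim that $g$ vanishes at no point of type~2. In
characteristic $p$ we may extend $K$ and translate the coordinate, after which
such a point is a Gauss norm $\sum_jg_jT^j\mapsto\max_j|g_j|\rho^j$ with
$\rho>0$. In characteristic zero, the zero locus of $g$ is the zero locus of
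an ideal of $P_1^\flat$, by Theorem~7.4 and Remark~7.5 of~\cite{bs}. This
ideal is non-zero, so the claim follows from the previous case.

Hence multiplication by $g$ on the uniform ring $\cO(U)$ is bounded below, so
it is injective with closed image. The same holds on $P_1$. Thus $B=P_1/(g)$
and $\cO(U)/(g)$ are complete, and by the universal property the latter is the
rational localization of $B$ at $Z\cap U$, where $Z$ is the zero locus of $g$.
The claim also gives $Z\cap\overline U=Z\cap U$, so this set is open and
closed in $Z$. Open and closed subsets of the spectrum of a Banach algebra are
cut out by idempotents (\cite{berkovich}, \S7.4). Therefore $\cO(U)/(g)$ is a
direct factor of $B$. For any ideal $\ga$ containing $g$ we obtain
$$\Tor_1^{P_1}(P_1/\ga,\cO(U))=\Tor_1^B(P_1/\ga,\cO(U)/(g))=0.$$
Every non-zero ideal contains such a $g$, so $\cO(U)$ is flat.

For the last assertion we adapt the argument of~\cite{aw}
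and~\cite{kedlaya:ainf}. For $0\neq q\in P_n$ let $o(q)$ be the infimum of the
exponents of $T_1$ occurring in $q$, and put $o(0)=\infty$. If $|\cdot|_\rho$
is the Gauss norm of polyradius $(\rho,1,\ldots,1)$, then
$o(q)=\lim_{\rho\to0}\log|q|_\rho/\log\rho$, so $o(qq')=o(q)+o(q')$. Choose
$\alpha_j\in\Z[1/p]$ decreasing strictly to an irrational $\alpha\in(0,1)$,
and put $g=\sum_j\varpi^jT_1^{\alpha_j}$. Then
$$(T_1P_n:g)=\{q:o(q)\geq1-\alpha\}.$$
This is the closure of the union of the ideals $(T_1^\beta)$ with
$\beta\in\Z[1/p]$ and $\beta>1-\alpha$. That union is not finitely generated,
so by Lemma~\ref{basic}(i) neither is its closure.
\end{proof}

\end{document}
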